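\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\dpr}[2]{\langle #1,#2 \rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ed}{(1-\p_x^2)^{-1}}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\ca}{\mathcal A}

\begin{document}

\title[Attractors for the viscous Camassa-Holm equation]
{A short construction of the attractors for the viscous Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Stanislavova and Stefanov that the
Camassa-Holm equation with variable viscosity and $L^2$ forcing has a global
attractor in $H^1$, on the circle and, with linear damping, on the line.
The proof uses the energy inequality and Duhamel's formula, with no frequency
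decomposition. It also shows that the attractor is bounded in $H^2$. This
improves their $B^2_{2,\infty}$ bound and is optimal.
\end{abstract}

\maketitle

\section{Introduction}
The Camassa-Holm equation was found by Fuchssteiner and Fokas \cite{FF} in their
study of bi-Hamiltonian systems, and was derived as a shallow water model by
Camassa and Holm \cite{CH}. Its smooth solutions conserve the $H^1$ norm, but they
may break in finite time \cite{CE}. Viscosity prevents this. Xin and Zhang
\cite{XZ} used a viscous approximation to construct global weak solutions, and
Coclite, Holden and Karlsen \cite{CHK} proved well-posedness with variable
viscosity and forcing.

We study the long time behavior of real solutions of
\begin{equation}\label{eq:main}
u_t+Lu+F(u)=g,\qquad u(0)=u_0,
\end{equation}
on $I=\T=\R/\mathbf Z$ or $I=\R$, where $\mu\ge0$ and
$$
Lu=-(a(x)u_x)_x+\mu u,\qquad F(u)=uu_x+p_x,\qquad p=\ed[u^2+u_x^2/2].
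$$
We always assume that $a$ is Lipschitz on $I$ and that $\ve<a<1/\ve$ for some
$\ve>0$.

Stanislavova and Stefanov \cite{SS} proved that \eqref{eq:main} has a global
attractor in $H^1$ and that the attractor is bounded in the Besov space
$B^2_{2,\infty}$. The main part of their argument is an energy estimate for the
frequencies above $2^k$. On the circle it is closed by an iteration in $k$, and
on the line by Calder\'on commutator estimates. We replace this part by a few
lines of Duhamel's formula.

We now state the results, numbered as in \cite{SS}. By a solution we mean a
function that satisfies \eqref{eq:main} and belongs, for each $T$ in its
interval of existence, to
$$
Y_T=C([0,T],H^1)\cap L^2((0,T),H^2)\cap H^1((0,T),L^2).
$$

\begin{theorem}\label{theo:1}
Let $g\in L^\infty_tL^2_x$. For each $u_0\in H^1(I)$, problem \eqref{eq:main} has
a unique global solution. For each $t\ge0$, the map $u_0\mapsto u(t)$ is
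continuous in $H^1$.
\end{theorem}

In the remaining theorems $g=g(x)\in L^2(I)$, and the viscosity satisfies
\begin{equation}\label{eq:a}
\norm{a'}{L^\infty}\le\ve\qquad\text{or}\qquad a\in C^2(I),\ \ a''\le 2a.
\end{equation}

\begin{theorem}\label{theo:2}
Let $I=\T$, $\mu=0$ and $\int_\T g\,dx=0$, and assume \eqref{eq:a}. Then
\eqref{eq:main} has a global attractor $\ca$ in
$H^1_0(\T):=\{f\in H^1(\T):\int_\T f\,dx=0\}$.
\end{theorem}

\begin{theorem}\label{theo:3}
The attractor in Theorem \ref{theo:2} is bounded in $H^2$, with
\begin{equation}\label{eq:bound}
\sup_{f\in\ca}\norm{f}{H^2}\le C_0\,(1+\norm{g}{L^2})\norm{g}{L^2},
\end{equation}
where $C_0$ depends only on $\ve$. Hence a bound of the same form holds in
$B^2_{2,\infty}$ and in $H^{2-\sigma}$ for every $\sigma>0$.
\end{theorem}

\begin{theorem}\label{theo:4}
Let $I=\R$ and $\mu>0$, and assume \eqref{eq:a}. Then \eqref{eq:main} has a
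global attractor $\ca$ in $H^1(\R)$. It satisfies \eqref{eq:bound}, with $C_0$
depending only on $\ve$ and $\mu$, and so is bounded in $B^2_{2,\infty}$ as well.
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item The hypothesis in \cite{SS} is $a\in C^2$ and
$\norm{a'}{L^\infty}\le\delta\ve$ for a small $\delta$, with the alternative
$a''\le2a$ on the line only. Here $\delta=1$ suffices, and the alternative is
allowed on the circle too.
\item The smoothing bounds in \cite{SS} are written as $C\norm{g}{L^2}$. Theorem 3
there explains them as bounds that depend on the parameters and on
$\norm{g}{L^2}$, and the proofs leave this dependence unspecified. Estimate
\eqref{eq:bound} gives $C=C_0(1+\norm{g}{L^2})$. A constant $C$ that stays bounded
as $\norm{g}{L^2}\to\infty$ is not obtained in \cite{SS}, and we do not claim one.
\item The space $H^2$ cannot be improved. Any $f\in H^2$, of mean zero if $I=\T$,
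is a stationary solution for the admissible force $g=Lf+F(f)$, and therefore lies
on the corresponding attractor. Taking $f\notin C^2$ shows also that solutions
need not be classical, contrary to the wording of \cite[Theorem 1]{SS}.
\end{itemize}

The idea is as follows. Besides bounding $u$ in $L^\infty_tH^1$, the energy
inequality bounds it in $L^2_tH^2$, locally in time. These two bounds put $F(u)$
in $L^2_tH^1$, so the Duhamel integral of $F(u)$ is bounded in $H^2$. The Duhamel
integral of $g$ is also bounded in $H^2$, because
$L\int_0^1e^{-sL}g\,ds=g-e^{-L}g$. Thus the time one map sends bounded sets of
$H^1$ to bounded sets of $H^2$, and on the circle nothing more is needed.

The tools are all standard. The local energy identity \eqref{eq:flux} is well
known for the Camassa-Holm equation; see \cite{XZ,BC}. Lemma \ref{le:lin} is the
classical $L^2$ theory of parabolic equations \cite{LM}. Bounds in $H^2$ under
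steady $L^2$ forcing are familiar for other equations, such as the two
dimensional Navier-Stokes system, where one usually differentiates in time
\cite{Ro}. The contraction argument and the $H^1$ dissipation estimate follow
\cite{SS}. So does the use of tail estimates on the line, a method due to Wang
\cite{Wa}. No result of \cite{SS} is assumed.

Section \ref{sec:prelim} contains the estimates for $F$ and $L$, and Section
\ref{sec:gwp} proves Theorem \ref{theo:1}. In Section \ref{sec:circle} we obtain
the $H^2$ bound on both domains and deduce Theorems \ref{theo:2} and
\ref{theo:3}. Section \ref{sec:line} adds the tail estimate needed for Theorem
\ref{theo:4}.

\section{Preliminaries}\label{sec:prelim}
We write $\|\cdot\|$ and $\dpr{\cdot}{\cdot}$ for the norm and inner product of
$L^2(I)$, and normalize
$$
\norm{u}{H^1}^2=\|u\|^2+\|u_x\|^2,\qquad \norm{u}{H^2}=\|u-u_{xx}\|.
$$
The constants $C,c>0$ depend only on $\ve$, $\mu$ and an upper bound for
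$\norm{a'}{L^\infty}$. Under \eqref{eq:a} this bound may be taken to be $2/\ve$.
Indeed, $\ve<1$, and if $a''\le2a$, then Taylor's formula gives
$0<a(x\pm1)\le 2/\ve\pm a'(x)$. In particular, the second condition in
\eqref{eq:a} already implies that $a$ is Lipschitz.

\subsection{The nonlinearity and the conservation law}
\begin{lemma}\label{le:F}
For $u,v\in H^1$,
\begin{equation}\label{eq:F0}
\|F(u)-F(v)\|\le C(\norm{u}{H^1}+\norm{v}{H^1})\norm{u-v}{H^1}.
\end{equation}
For $u\in H^2$,
\begin{gather}
\norm{F(u)}{H^1}\le C\norm{u}{H^1}\norm{u}{H^2},\label{eq:F1}\\
uF(u)+u_x\,\p_xF(u)=\p_x\big(up+uu_x^2/2\big).\label{eq:flux}
\end{gather}
In particular, $\dpr{F(u)}{u-u_{xx}}=0$.
\end{lemma}

\begin{proof}
The symbol of $\p_x\ed$ is square integrable (square summable on $\T$), so this
operator maps $L^1$ to $L^2$. Together with $H^1\subset L^\infty$, this gives
\eqref{eq:F0}. Since $p_{xx}=p-u^2-u_x^2/2$,
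$$
\p_xF(u)=uu_{xx}+u_x^2/2-u^2+p .
$$
We have $\|p\|\le\|u^2+u_x^2/2\|$, and each of $uu_{xx}$, $u_x^2$, $u^2$ has $L^2$
norm at most $C\norm{u}{H^1}\norm{u}{H^2}$. With \eqref{eq:F0} for $v=0$, this
proves \eqref{eq:F1}. Finally, multiply the displayed formula by $u_x$ and add
$uF(u)=u^2u_x+up_x$ to get \eqref{eq:flux}. The function $up+uu_x^2/2$ is in
$W^{1,1}$, so its derivative has integral zero.
\end{proof}

\subsection{The linear equation}
The operator $L\ge0$ is the self-adjoint operator on $L^2$ given by the form
$\int (au_x^2+\mu u^2)\,dx$ on $H^1$. Thus $D(L^{1/2})=H^1$. Since $a$ and $1/a$
are bounded and Lipschitz, $D(L)=\{u\in H^1:au_x\in H^1\}=H^2$. In both cases the
graph norm is equivalent to the Sobolev norm.

\begin{lemma}\label{le:lin}
Let $w_0\in H^1$ and $f\in L^2((0,T),L^2)$. Then
$$
w(t)=e^{-tL}w_0+\int_0^te^{-(t-s)L}f(s)\,ds
$$
is the unique solution in $Y_T$ of $w_t+Lw=f$, $w(0)=w_0$, and for $t\le T$
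\begin{equation}\label{eq:lin}
\|L^{1/2}w(t)\|^2+\int_0^t\|Lw\|^2ds\le\|L^{1/2}w_0\|^2+\int_0^t\|f\|^2ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $E_n$ be the spectral projection of $L$ for $[0,n]$. If the data lie in the
range of $E_n$, then $L$ acts as a bounded operator, and \eqref{eq:lin} follows from
$$
\frac{d}{dt}\|L^{1/2}w\|^2+2\|Lw\|^2=2\dpr{f}{Lw}\le\|f\|^2+\|Lw\|^2 .
$$
For general data, apply this to $(E_n-E_m)w$, along with the trivial bound
$\|w(t)\|\le\|w_0\|+\int_0^t\|f\|\,ds$. It follows that $E_nw\to w$ in $Y_T$, and
we pass to the limit. Uniqueness holds because $L\ge0$.
\end{proof}

For $w\in Y_T$, the function $\norm{w}{H^1}^2$ is absolutely continuous with
derivative $2\dpr{w_t}{w-w_{xx}}$, as one sees by mollifying in $x$. So
$w_t+Lw=f$ implies
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}\norm{w}{H^1}^2+Q(w)=\dpr{f}{w-w_{xx}},
\end{equation}
where
$$
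Q(w):=\dpr{Lw}{w-w_{xx}}
=\int_I\big(aw_x^2+aw_{xx}^2+a'w_xw_{xx}\big)dx+\mu\norm{w}{H^1}^2 .
$$

\subsection{Attractors}
A global attractor for a semigroup $S(t)$ on a Banach space $X$ is a compact set
$\ca$ such that $S(t)\ca=\ca$ for all $t\ge0$ and
$\sup_{f\in B}\operatorname{dist}(S(t)f,\ca)\to0$ as $t\to\infty$ for each bounded
$B\subset X$. We use the usual existence criterion; see \cite[Chapter 3]{La} or
\cite[Section I.1]{Te}.

\begin{proposition}\label{prop:att}
Let $S(t)$, $t\ge0$, be a semigroup of continuous maps of $X$. It has a global
attractor if the following two conditions hold.
\begin{itemize}
\item[(i)] Some ball contains $S(t)B$ for every bounded $B$ and all $t\ge t_B$.
\item[(ii)] If $\{u_n\}$ is bounded and $t_n\to\infty$, then $\{S(t_n)u_n\}$ has a
convergent subsequence.
\end{itemize}
\end{proposition}

\section{Global well-posedness}\label{sec:gwp}
In this section we prove Theorem \ref{theo:1}.

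\subsection{Local solutions}
By Lemma \ref{le:lin} and \eqref{eq:F0}, the solutions on $[0,T]$ are exactly the
fixed points in $C([0,T],H^1)$ of
$$
\Lambda u(t)=e^{-tL}u_0+\int_0^te^{-(t-s)L}\big(g-F(u)\big)(s)\,ds .
$$
If $T\le1$ and $u,v$ lie in the ball of radius $R$ of this space, the same two
results give
\begin{align*}
\norm{\Lambda u}{L^\infty_tH^1}&\le C\norm{u_0}{H^1}+C\sqrt T\,\big(\norm{g}{L^\infty_tL^2}+R^2\big),\\
\norm{\Lambda u-\Lambda v}{L^\infty_tH^1}&\le C\sqrt T\,R\,\norm{u-v}{L^\infty_tH^1}.
\end{align*}
Take $R=2C\norm{u_0}{H^1}+1$. Then $\Lambda$ is a contraction of the ball for some
$T>0$ that depends only on upper bounds for $\norm{u_0}{H^1}$ and
$\norm{g}{L^\infty_tL^2}$. For different initial data, the second estimate gains
the term $C\norm{u_0-v_0}{H^1}$. Applied on successive short intervals, it gives
uniqueness and continuous dependence as long as the solutions stay bounded in $H^1$.

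\subsection{Continuation}
By Lemma \ref{le:F}, the nonlinearity drops out of \eqref{eq:energy}:
\begin{equation}\label{eq:en}
\frac12\frac{d}{dt}\norm{u}{H^1}^2+Q(u)\le\|g\|\norm{u}{H^2}.
\end{equation}
Young's inequality gives $Q(u)\ge\frac\ve2\norm{u}{H^2}^2-C\norm{u}{H^1}^2$, and
then $\frac{d}{dt}\norm{u}{H^1}^2\le C\norm{u}{H^1}^2+C\|g\|^2$. So the $H^1$ norm
is bounded on finite time intervals, uniformly for bounded sets of data, and the
solution is global. \qed

\section{Global attractors: the periodic case}\label{sec:circle}
Let $X=H^1_0(\T)$ in the setting of Theorem \ref{theo:2}, and $X=H^1(\R)$ in that
of Theorem \ref{theo:4}. In the first case $Lu$, $F(u)$ and $g$ have mean zero, so
the mean of $u$ is conserved. In both cases, therefore, $S(t)u_0=u(t)$ is a
semigroup of continuous maps of $X$. We will show, for both domains at once, that
\begin{align}
\norm{S(t)u_0}{H^1}^2&\le e^{-ct}\norm{u_0}{H^1}^2+C\|g\|^2,\label{eq:diss}\\
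\norm{S(1)u_0}{H^2}&\le C(\rho+\rho^2),\qquad \rho:=\norm{u_0}{H^1}+\|g\|.\label{eq:smooth}
\end{align}

\subsection{Dissipativity: proof of \eqref{eq:diss}}
Each alternative in \eqref{eq:a} yields
$$
Q(w)\ge\frac\ve2\|w_{xx}\|^2+\mu\norm{w}{H^1}^2,\qquad w\in H^2 .
$$
For the first, use $|a'w_xw_{xx}|\le\frac\ve2(w_x^2+w_{xx}^2)$. For the second, use
$\int a'w_xw_{xx}=-\frac12\int a''w_x^2\ge-\int aw_x^2$ for $w\in C_c^\infty(I)$,
and then density. On the line $\mu>0$, and on the circle
$\norm{w}{H^2}\le2\|w_{xx}\|$ when $w$ has mean zero. Hence
\begin{equation}\label{eq:coer}
Q(w)\ge c\norm{w}{H^2}^2,\qquad w\in X\cap H^2 .
\end{equation}
Now \eqref{eq:en} implies
$$
\frac{d}{dt}\norm{u}{H^1}^2+c\norm{u}{H^2}^2\le c^{-1}\|g\|^2 .
$$
Since $\norm{u}{H^1}\le\norm{u}{H^2}$, Gronwall's inequality gives \eqref{eq:diss}.
Integrating in time instead, we get
\begin{equation}\label{eq:L2H2}
\sup_{0\le t\le1}\norm{u}{H^1}^2+\int_0^1\norm{u}{H^2}^2\,dt\le C\rho^2 .
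\end{equation}

\subsection{Smoothing: proof of \eqref{eq:smooth}}
Let $w(t)=\int_0^te^{-(t-s)L}F(u(s))\,ds$. By \eqref{eq:F1} and \eqref{eq:L2H2},
$$
\int_0^1\|L^{1/2}F(u)\|^2dt\le C\int_0^1\norm{u}{H^1}^2\norm{u}{H^2}^2\,dt\le C\rho^4 .
$$
Thus Lemma \ref{le:lin} applies with $f=L^{1/2}F(u)$ and zero initial data, and
the corresponding solution is $L^{1/2}w$. It shows that $w(1)\in D(L)$ and
$\|Lw(1)\|\le C\rho^2$. Since $g$ does not depend on time, Duhamel's formula now
gives $u(1)\in D(L)$ and
$$
Lu(1)=Le^{-L}u_0+(1-e^{-L})g-Lw(1).
$$
The operators $Le^{-L}$ and $1-e^{-L}$ have norm at most one on $L^2$, so
$\|Lu(1)\|\le\rho+C\rho^2$. Finally, $c\norm{u(1)}{H^2}\le\|Lu(1)\|$ by
\eqref{eq:coer} and the Cauchy-Schwarz inequality. This proves \eqref{eq:smooth}.

\subsection{Proof of Theorems \ref{theo:2} and \ref{theo:3}}\label{sec:end}
Apply \eqref{eq:smooth} to $S(t-1)u_0$ and use \eqref{eq:diss}. On either domain,
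for all $t\ge1$,
\begin{equation}\label{eq:H2}
\norm{S(t)u_0}{H^2}\le C(\rho_t+\rho_t^2),\qquad
\rho_t:=e^{-ct/2}\norm{u_0}{H^1}+\|g\|.
\end{equation}
Condition (i) of Proposition \ref{prop:att} follows from \eqref{eq:diss}. On the
circle, condition (ii) follows from \eqref{eq:H2}, because the embedding
$H^2(\T)\subset H^1(\T)$ is compact. This proves Theorem \ref{theo:2}.

If $f\in\ca$, then for every $t$ we have $f=S(t)u_0$ with some $u_0$ in the
bounded set $\ca$. Letting $t\to\infty$ in \eqref{eq:H2} gives \eqref{eq:bound}.
Since $H^2$ embeds continuously in $B^2_{2,\infty}$ and in $H^{2-\sigma}$,
Theorem \ref{theo:3} follows. \qed

\section{Global attractors: the case of the whole line}\label{sec:line}
Only condition (ii) remains to be checked. Fix a bounded set $B\subset H^1(\R)$.
Below, $K$ denotes constants that may depend on $B$, $\|g\|$, $\ve$ and $\mu$, but
not on $t$ or $N$. By \eqref{eq:H2} and \eqref{eq:F1}, every solution starting in
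$B$ satisfies $\norm{u(t)}{H^2}+\norm{F(u(t))}{H^1}\le K$ for $t\ge1$. We claim
that for $t\ge1$ and $N\ge1$,
\begin{equation}\label{eq:tail}
\norm{u(t)}{H^1(|x|>2N)}^2\le K(e^{-2ct}+\eta_N),\qquad
\eta_N:=\norm{g}{L^2(|x|>N)}+N^{-1}.
\end{equation}

\subsection{Proof of \eqref{eq:tail}}
Choose a smooth $\chi:\R\to[0,1]$ with $\chi=0$ for $|x|\le N$, $\chi=1$ for
$|x|\ge2N$, and $|\chi'|+|\chi''|\le C/N$. Then $v=\chi u$ satisfies
$\norm{v}{H^2}\le K$ for $t\ge1$, and
$$
v_t+Lv=h-\chi F(u),\qquad h:=\chi g-2a\chi'u_x-(a\chi')'u .
$$
Here $\|h\|\le K\eta_N$. Writing $F=F(u)$, we have
$$
\dpr{\chi F}{v-v_{xx}}=\int\chi^2(uF+u_xF_x)\,dx
+\int\big(\chi\chi'(uF)_x+(\chi')^2uF\big)\,dx .
$$
By \eqref{eq:flux}, the first integral equals
$-\int2\chi\chi'(up+uu_x^2/2)\,dx$. So every term contains a factor $\chi'$, and
the sum is at most $K/N$ in absolute value. Applying \eqref{eq:energy} and
\eqref{eq:coer} to $v$, we obtain
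$$
\frac{d}{dt}\norm{v}{H^1}^2+2c\norm{v}{H^1}^2\le K\eta_N .
$$
Gronwall's inequality on $[1,t]$ gives \eqref{eq:tail}.

\subsection{Proof of Theorem \ref{theo:4}}
Let $u_n\in B$ and $1\le t_n\to\infty$. The sequence $f_n=S(t_n)u_n$ is bounded in
$H^2(\R)$, so a subsequence converges in $H^1$ on every bounded interval. Along
this subsequence, \eqref{eq:tail} gives
$\limsup_{m,n\to\infty}\norm{f_n-f_m}{H^1(\R)}^2\le K\eta_N$ for every $N$. Since
$\eta_N\to0$, the subsequence converges in $H^1(\R)$. Proposition \ref{prop:att}
now provides the attractor, and \eqref{eq:bound} follows from \eqref{eq:H2} as in
Section \ref{sec:end}. \qed

\end{document}
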